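\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\K{{\mathbb{K}}}
\def\P{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\M{{\mathcal{M}}}
\def\OO{{\mathcal{O}}}
\def\bc{{\mathbf{c}}}
\def\bd{{\mathbf{d}}}
\def\be{{\mathbf{e}}}
\def\bn{{\mathbf{n}}}
\def\bt{{\mathbf{t}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\POexp}{POexp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\len}{length}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Addition and restriction theorems for free arrangements with arbitrary exponents}
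\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the minimal free resolution of the logarithmic derivation module of an
arrangement obtained by adding one hyperplane to a free arrangement. When the restriction
is free, we classify the resolutions that occur, up to free summands. The addition theorems
of Terao and of Abe are the first two cases. We also show that, in an explicit range of
exponents, the freeness of the restriction in Abe's theorem can be replaced by a condition
on its characteristic polynomial. The range is optimal in dimension four.
\end{abstract}

\section{Introduction}
Let $\K$ be a field, $V=\K^\ell$ with $\ell\ge3$, and $S=\K[x_1,\ldots,x_\ell]$. Let $\A$ be
a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$. Its \textbf{logarithmic
derivation module} is
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H\ \mbox{for all}\ H\in\A\},
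$$
graded by the degrees of the coefficients. If $D(\A)$ is a free module, then $\A$ is called
\textbf{free}, and the degrees of a homogeneous basis form the multiset $\exp(\A)$ of
\textbf{exponents}. Following \cite{A1}, $\A$ is called \textbf{SPOG} with
$\POexp(\A)=(p_1,\ldots,p_\ell)$ and \textbf{level} $d$ if its minimal free resolution is
$$
0\to S[-d-1]\to S[-d]\oplus\bigoplus_{k=1}^\ell S[-p_k]\to D(\A)\to0.
$$

Fix $H\in\A$, and put $\A':=\A\setminus\{H\}$, $\A^H:=\{H\cap L\mid L\in\A'\}$ and
$\beta:=|\A'|-|\A^H|$. \emph{Throughout the article $\A'$ is non-empty and free, with
$\exp(\A')=(1,d_2,\ldots,d_\ell)$ and $d_2\le\cdots\le d_\ell$.}

By Terao's addition theorem \cite{T1}, $\A$ is free exactly when $\A^H$ is free and
$\exp(\A^H)$ arises from $\exp(\A')$ by removing one entry. Abe \cite{A3} studied the next
case, in which two entries are replaced by one. For $2\le i<j\le\ell$ with
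$d:=d_i+d_j-\beta>d_j$, consider the following conditions, where $\chi$ is the
characteristic polynomial.
\begin{itemize}
\item[(S)] $\A$ is SPOG with
$\POexp(\A)=(1,d_2,\ldots,d_i+1,\ldots,d_j+1,\ldots,d_\ell)$ and level $d$.
\item[(F)] $\A^H$ is free with
$\exp(\A^H)=(1,d_2,\ldots,\hat d_i,\ldots,\hat d_j,\ldots,d_\ell,d)$.
\item[(C)] $\chi(\A^H;t)=(t-1)(t-d)\prod_{k\ge2,\ k\ne i,j}(t-d_k)$.
\end{itemize}

\begin{theorem}[Theorem 1.6 and Corollary 4.1, \cite{A3}]\label{abe}
If $j=\ell$ or $d\le d_{j+1}$, then {\rm(F)} and {\rm(S)} are equivalent.
\end{theorem}

This theorem covers one pattern of exponents, and it takes the freeness of $\A^H$ as an
input. So there are two questions. The first is essentially Problems 1.4 and 4.5 of
\cite{A3}.

\begin{problem}\label{p1}
Find the minimal free resolution of $D(\A)$ with no condition on the exponents.
\end{problem}

\begin{problem}\label{p2}
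When can {\rm(F)} be replaced by the combinatorial condition {\rm(C)}?
\end{problem}

We answer both by means of one ideal. Let $R:=S/\alpha_HS$, and let $B\in R$ be Terao's
polynomial, of degree $\beta$ (Theorem \ref{B}). Choose a homogeneous basis
$\theta_1,\ldots,\theta_\ell$ for $D(\A')$, where $\theta_1=\theta_E$ is the Euler derivation
and $\deg\theta_k=d_k$. Define $g_k\in R$ and $J\subset R$ by
$$
\theta_k(\alpha_H)\equiv g_kB\pmod{\alpha_H},\qquad J:=(g_2,\ldots,g_\ell).
$$
The ideal $J$ does not depend on the basis. Let $\bn$ be the multiset of degrees of minimal
generators of $BJ$, and let $\bt:=\exp(\A')\setminus\bn$. For a multiset $\mathbf m$ we write
$S[-\mathbf m]:=\bigoplus_{m\in\mathbf m}S[-m]$. The operations $\sqcup$ and $\setminus$ add
and subtract multiplicities, with negative values replaced by zero. Our first result does
not require $\A^H$ to be free.

\begin{theorem}\label{main1}
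Let $R[-\be_p]$, $p\ge0$, be the terms of the minimal free resolution of $D(\A^H)$. Then
$\bt\subset\be_0$, and the minimal free resolution of $D(\A)$ has the terms
\begin{align*}
P_0&=S[-\be_0]\oplus S[-\bn][-1],\\
P_1&=S[-\be_1]\oplus S[-(\be_0\setminus\bt)][-1],\\
P_p&=S[-\be_p]\oplus S[-\be_{p-1}][-1]\qquad(p\ge2).
\end{align*}
Moreover, $\A$ is free if and only if $|\bn|=1$, and SPOG if and only if $|\bn|=2$.
\end{theorem}

When $\A^H$ is free, we can say exactly how much the exponents know about $\bn$. For
multisets $\bd,\be$ and an integer $m$, put
$$
w(m):=|\{a\in\bd\mid a<m\}|-|\{b\in\be\mid b\le m\}|-1.
$$

\begin{theorem}\label{main2}
{\rm(1)} Assume that $\A^H$ is free. Put $\bd:=\exp(\A')\setminus\exp(\A^H)$ and
$\be:=\exp(\A^H)\setminus\exp(\A')$. Then $\bn=\bd\sqcup\bc$ with
$\bc\subset\exp(\A')\cap\exp(\A^H)$, and
$$
0\to S[-(\be\sqcup\bc)][-1]\to S[-\exp(\A^H)]\oplus S[-(\bd\sqcup\bc)][-1]\to D(\A)\to0
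$$
is a minimal free resolution. We have $|\bd|=|\be|+1$,
$\sum_{a\in\bd}a\ge\sum_{b\in\be}b$, and
\begin{equation}\label{adm}
(\mbox{multiplicity of $m$ in $\bc$})\le w(m)\qquad\mbox{for all }m\in\be\sqcup\bc.
\end{equation}

{\rm(2)} Conversely, let $\bd,\be,\bc$ be finite multisets of positive integers which satisfy
these three numerical conditions and $\bd\cap\be=\emptyset$. Then they arise from a graphic
arrangement $\A$ such that $\A'$ and $\A^H$ are free.
\end{theorem}

Thus the exponents determine the resolution whenever $w(m)\le0$ for every common exponent
$m$, however many exponents change. Terao's theorem is the case $|\bd|=1$. Under (F) we have
$\bd=(d_i,d_j)$ and $\be=(d)$, so $w(m)>0$ only for $d_j<m<d$. This gives the implication
(F)$\Rightarrow$(S) of Theorem \ref{abe}.

Next we turn to Problem \ref{p2}. There is no loss of generality in taking $j$ to be the
last index with the value $d_j$.

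\begin{theorem}\label{main3}
Let $2\le i<j\le\ell$ and $d:=d_i+d_j-\beta>d_j$, with $d_j<d_{j+1}$ if $j<\ell$.
\begin{itemize}
\item[{\rm(1)}] We always have {\rm(S)}$\Rightarrow${\rm(F)}$\Rightarrow${\rm(C)}. Condition
{\rm(S)} holds if and only if {\rm(C)} holds and $\gcd(g_2,\ldots,g_j)=1$.
\item[{\rm(2)}] The conditions {\rm(S)}, {\rm(F)} and {\rm(C)} are equivalent if
\begin{equation}\label{star}
(d-d_i)(d-d_j-1)\sum_{k=j+1}^\ell\frac1{d_k-d_j}\prod_{m=j+1}^{k-1}\frac{d_m-d_i}{d_m-d_j}<1.
\end{equation}
In particular, they are equivalent if $j=\ell$, or if $d=d_j+1$.
\end{itemize}
\end{theorem}

So in the range (\ref{star}) the freeness of $\A^H$ is a conclusion. The intersection lattice
$L(\A)$, with the element $H$ marked, determines $\beta$, $\chi(\A';t)$ and $\chi(\A^H;t)$.
Together with Theorem \ref{TF} this gives the following.

\begin{cor}\label{comb}
Assume {\rm(S)} and {\rm(\ref{star})}. Let $\B$ be an arrangement in $V$, and let
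$L(\A)\simeq L(\B)$ be an isomorphism sending $H$ to $K$. If $\B\setminus\{K\}$ is free, then
$\B^K$ is free, and $\B$ is SPOG with the same exponents and level as $\A$.
\end{cor}

In particular, in this range the stair-freeness of $\A^H$ can be dropped from Theorem 1.8 of
\cite{A3}, provided that (C) holds. Our last result shows that numerical conditions cannot
be avoided.

\begin{theorem}\label{main4}
Let $\K$ have characteristic zero. Take any integers $1\le d_2\le\cdots\le d_\ell$,
$2\le i<j\le\ell$ and $d_j<d\le d_i+d_j$. Among the pairs $(\A,H)$ such that $\A'$ is free
with exponents $(1,d_2,\ldots,d_\ell)$ and $\beta=d_i+d_j-d$, there is
\begin{itemize}
\item[{\rm(1)}] one satisfying {\rm(S)};
\item[{\rm(2)}] one satisfying {\rm(F)} which is not SPOG, if $d_j<d_k<d$ for some $k$;
\item[{\rm(3)}] one satisfying {\rm(C)} which is not SPOG, if
$0<d_k-d_j\le(d-d_i)(d-d_j-1)$ for some $k$.
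\end{itemize}
\end{theorem}

By (3), the bound (\ref{star}) is optimal for $j\ge\ell-1$, which covers every case with
$\ell=4$.

Let us compare these results with earlier work. The case $\ell=3$ is Theorem 5.5 of
\cite{A1}. Abe \cite{A2} proved that $\pd D(\A)\le1$ if and only if $\A^H$ is free, and his
free surjection theorem is the basis of Theorem \ref{main1}. The case $|\bn|=2$ of that
theorem is in \S3 of \cite{A3}, and the map $D(\A')\to BJ$ comes from the $B$-sequence of
\cite{A4}. Inequalities between $\exp(\A')$ and $\exp(\A^H)$ appear in Proposition 5.1 of
\cite{A5}. Abe and Denham \cite{AD} resolved the dual module $\Omega^1(\A)$. They also
reproved Abe's theorem that the freeness of $\A$ is combinatorial once $\A'$ is free, and
Corollary \ref{comb} is an analogue of it for SPOG arrangements. The closest relative of $J$
is the residue ideal of Abe and Murai \cite{AM}, which concerns logarithmic forms. For a
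\emph{free} $\A$ its projective dimension detects the freeness of $\A^H$, and for graphs it
is a cover ideal. Our graphic examples also give cover ideals, and they use the
separator-based derivations of M\"uhlherr \cite{M}. Other formulas for $\chi$ in terms of
intersection numbers are in \cite{Al} and \cite{DGS}.

In \S2 we collect the known results that we use. In \S3 we study $J$ and express
$\chi(\A^H;t)$ on its blow-up. In \S4 we prove the main results and give examples.

\section{Preliminaries}

Write $\alpha:=\alpha_H$, $Q(\A):=\prod_{L\in\A}\alpha_L$ and
$\chi_0(\A^H;t):=\chi(\A^H;t)/(t-1)$. Here
$\chi(\A;t)=\sum_{X\in L(\A)}\mu(V,X)t^{\dim X}$, with $\mu$ the M\"obius function. After a
choice of coordinates we have $S=R[\alpha]$.

\begin{theorem}[\cite{T1}; Proposition 4.41, \cite{OT}]\label{B}
Let $B:=Q(\A')|_H/Q(\A^H)\in R$. Then $\theta(\alpha)\in(\alpha,B)$ for every
$\theta\in D(\A')$.
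\end{theorem}

\begin{theorem}[Free surjection theorem, Theorem 1.13, \cite{A2}]\label{FST}
If $\A'$ is free, then restriction to $H$ induces an isomorphism
$D(\A)/\alpha D(\A')\simeq D(\A^H)$.
\end{theorem}

\begin{theorem}[\cite{T2}]\label{TF}
If $\B$ is free, then $\chi(\B;t)=\prod_{e\in\exp(\B)}(t-e)$. In particular the sum of the
exponents is $|\B|$.
\end{theorem}

Let $D^q(\B)$ be the module of logarithmic derivations of order $q$. It is reflexive and
agrees with $\wedge^qD(\B)$ in codimension one, so $D^q(\B)=(\wedge^qD(\B))^{**}$.

\begin{theorem}[Solomon--Terao formula, \cite{ST}]\label{ST}
For an arrangement $\B$ in $\K^r$, the series
$\Psi(x,t):=\sum_q\Hilb(D^q(\B);x)(t(x-1)-1)^q$ is a polynomial, and
$\chi(\B;t)=(-1)^r\Psi(1,t)$.
\end{theorem}

We also use Saito's criterion (Theorem 4.19, \cite{OT}), the freeness of the arrangements of
chordal graphs (see \cite{ER}), and the following half of the Hilbert--Burch theorem (see
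Chapter 3 of \cite{E}). If the maximal minors of an $s\times(s-1)$ matrix over $R$ generate
an ideal of height at least two, then the columns of the matrix are a basis for the syzygies
of the signed minors.

\section{The ideal $J$ and its generators}

Put $a_k:=d_k-\beta$, so that $g_k$ is zero or of degree $a_k$. Let $Z$ be the kernel of
$(g_2B,\ldots,g_\ell B):\bigoplus_{k=2}^\ell R[-d_k]\to R$. By definition,
\begin{equation}\label{ker}
D(\A)=\ker\bigl(D(\A')\to BJ,\ \theta\mapsto\theta(\alpha)\bmod\alpha\bigr).
\end{equation}
So Theorem \ref{FST} gives
\begin{equation}\label{res}
D(\A^H)\simeq\ker\bigl(D(\A')/\alpha D(\A')\to BJ\bigr)=R\theta_E\oplus Z.
\end{equation}

\begin{lemma}\label{height}
Every zero of $J$ lies on at least two members of $\A^H$. In particular, $J\neq0$ and
$\gcd(g_2,\ldots,g_\ell)=1$.
\end{lemma}

\noindent\textbf{Proof}.
Let $X=H\cap L\in\A^H$. Take a constant vector field $\partial$ with $\partial(\alpha_L)=0$
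and $\partial(\alpha)=1$. Then $(Q(\A')/\alpha_L)\partial\in D(\A')$, so
$Q(\A^H)/\alpha_X\in J$. This holds for every $X\in\A^H$, and the lemma follows.\owari

In the rest of this section $\K$ is algebraically closed.

\begin{lemma}\label{fiber}
Let $\xi\ne0$ lie on a member of $\A^H$, and let $X$ be the smallest element of $L(\A^H)$
containing $\xi$. Then the image of $Z$ in the fiber $\K^{\ell-1}$ of
$\bigoplus_{k\ge2}R[-d_k]$ at $\xi$ has dimension at least $\dim X$. Hence $J$ is generated
locally at $\xi$ by $\ell-1-\dim X$ elements.
\end{lemma}

\noindent\textbf{Proof}.
Choose coordinates with $X=\{x_1=\cdots=x_r=0\}$. Let $Q'$ be the product of the $\alpha_L$
over all $L\in\A$ with $L\not\supset X$. Then $Q'(\xi)\ne0$, and the $\dim X+1$ derivations
$$
Q'\partial_{x_{r+1}},\ \ldots,\ Q'\partial_{x_\ell},\quad
Q'(x_1\partial_{x_1}+\cdots+x_r\partial_{x_r})
$$
belong to $D(\A)$. They are independent in the fiber of $D(\A')$ at $\xi$. Indeed, all but
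the last have independent values at $\xi$. For $L\in\A'$ containing $X$, the functional
$\theta\mapsto(\theta(\alpha_L)/\alpha_L)(\xi)$ vanishes on these and not on the last. Since
the image of $D(\A)$ in the fiber is the sum of $\K\theta_E$ and the image of $Z$, the first
claim follows. The second follows from Nakayama's lemma.\owari

Let $n:=\ell-2$, and let $\pi:Y\to\P(H)=\P^n$ be the blow-up along $J$. Write
$J\OO_Y=\OO_Y(-E)$, and let $h$ be the pull-back of the hyperplane class. Define a linear form
$\Lambda$ on the polynomials in $y$ of degree at most $n$ by
$$
\Lambda(y^m):=\int_YE^mh^{n-m}.
$$
Then $\Lambda(1)=1$, and $\Lambda(y)=0$ by Lemma \ref{height}. For $n\ge2$ we have
\begin{equation}\label{delta}
-\Lambda(y^2)=\delta:=\sum_{\mathrm{ht}\,\mathfrak p=2}\len(R/J)_{\mathfrak p}\cdot
\deg(R/\mathfrak p).
\end{equation}
Indeed, by \S4.3 of \cite{F} this formula holds with the Samuel multiplicity of
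$J_{\mathfrak p}$ in place of the length. By Lemma \ref{height}, a prime
$\mathfrak p\supset J$ of height two is the ideal of an element of $L(\A^H)$. By Lemma
\ref{fiber}, $J_{\mathfrak p}$ is then a complete intersection, so its multiplicity equals
its colength.

The next proposition is the key to Theorem \ref{main3}. As in the proof of the
Solomon--Terao formula, we contract with a general form.

\begin{prop}\label{chi}
Let $p(t):=\prod_{k=2}^\ell(t-a_k)$. Then
\begin{equation}\label{formula}
\chi_0(\A^H;t+\beta)=\Lambda\left(\frac{p(t)-p(y)}{t-y}\right).
\end{equation}
Moreover, $\chi_0(\A^H;t)$ is divisible by $\prod_{k\ge2,\ g_k=0}(t-d_k)$.
\end{prop}

\noindent\textbf{Proof}.
Let $\M$ be the kernel of the surjection
$(g_2,\ldots,g_\ell):\bigoplus_k\OO_Y(-a_kh)\to\OO_Y(-E)$. It is a vector bundle of rank $n$.
By the Whitney formula, the right hand side of (\ref{formula}) is $\int_Yc_n(\M(th))$. Each
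$k$ with $g_k=0$ contributes a direct summand $\OO_Y(-a_kh)$ to $\M$, and so a factor $t-a_k$
to this polynomial. Hence it is enough to prove that
\begin{equation}\label{count}
\chi_0(\A^H;s)=\int_Yc_n(\M((s-\beta)h))\qquad\mbox{for all integers }s\le0.
\end{equation}

Choose general forms $\varphi_k\in R_{d_k-s}$ for $2\le k\le\ell$. They define a map
$\varphi:Z\to R$ of degree $-s$, and a section of $\M^\vee((\beta-s)h)$. Such sections
generate this bundle at every point. Let $U\subset\P^n$ be the complement of $\A^H$. By Lemma
\ref{height}, $\pi$ is an isomorphism over $U$. Counting dimensions, the zero scheme $W$ of
our section is finite and lies over $U$. As $U$ is smooth, Proposition 14.1 of \cite{F} gives
\begin{equation}\label{W}
\len W=(-1)^n\int_Yc_n(\M((s-\beta)h)).
\end{equation}

We claim that $\varphi$ is locally surjective at each point $\xi\in\P^n\setminus U$. Let $X$
be as in Lemma \ref{fiber}. By that lemma, failure at $\xi$ imposes at least $\dim X$
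independent linear conditions on $(\varphi_k)$. But $\xi$ moves in $\P(X)$, of dimension
$\dim X-1$, and there are finitely many $X$. This proves the claim.

Contraction with $\varphi$ makes the modules $Z_q:=(\wedge^qZ)^{**}$ into a complex. Near a
point where $\varphi(z)=1$ for a local section $z$, the map $z\wedge$ is a contracting
homotopy. At a point of $W$ the complex is the Koszul complex of a regular sequence defining
$W$. So the homology modules have finite length for $q>0$, and the zeroth one has Hilbert
polynomial $\len W$. Therefore
$$
\lim_{x\to1}\,(1-x)\sum_q\Hilb(Z_q;x)(-x^{-s})^q=\len W.
$$
By (\ref{res}), $D^q(\A^H)\simeq Z_q\oplus Z_{q-1}[-1]$. Apply Theorem \ref{ST} to $\A^H$ with
$t=(1-x^{-s})/(x-1)$. Then $t(x-1)-1=-x^{-s}$, and $t\to s$ as $x\to1$. We obtain
$$
(-1)^{\ell-1}\chi(\A^H;s)=\lim_{x\to1}\,(1-x^{1-s})\sum_q\Hilb(Z_q;x)(-x^{-s})^q
=(1-s)\len W.
$$
Thus $\chi_0(\A^H;s)=(-1)^n\len W$, and (\ref{W}) gives (\ref{count}).\owari

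A common factor of the generators of low degree forces an inequality for $\Lambda$.

\begin{prop}\label{gcd}
Let $3\le j\le\ell$ and $P(y):=\prod_{k>j}(a_k-y)$. If $g_2,\ldots,g_j$ are divisible by a
form $u\neq0$ of positive degree, then $\Lambda(yP)\ge\Lambda(P)$.
\end{prop}

\noindent\textbf{Proof}.
Regard $g_m$ as a section of $\OO_Y(a_mh-E)$. Let $N\subset Y$ be the union of the support of
$E$ and the zero set of $u$. For $k=\ell,\ldots,j$ we construct an effective cycle $\Gamma_k$
of class $\prod_{m>k}(a_mh-E)$ with two properties: no component lies in $N$, and
$g_2,\ldots,g_k$ have no common zero on its support.

Start with $\Gamma_\ell=[Y]$. Given $\Gamma_k$ with $k>j$, consider the sections
$$
g=\sum_{m=2}^kc_mg_m,\qquad c_m\in R_{d_k-d_m}.
$$
They have no base point on $\Gamma_k$. So we can choose $g$ with $c_k\ne0$ which does not
vanish identically on any component $C$ of $\Gamma_k$, nor on any component of $C\cap N$. Let
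$\Gamma_{k-1}$ be the divisor of $g$ on $\Gamma_k$. No component of it lies in $N$, since it
would then be a component of some $C\cap N$. On its support, $g_k$ is a combination of
$g_2,\ldots,g_{k-1}$. So both properties persist.

Cutting $\Gamma_j$ in the same way by $j-3$ general hyperplanes, we get an effective
$1$-cycle $\Gamma$ with the same two properties. It satisfies $h\cdot\Gamma=\Lambda(P)$ and
$E\cdot\Gamma=\Lambda(yP)$. On the normalization of a component of $\Gamma$, the ideal of $E$
is generated by the polynomials $g_2,\ldots,g_j$, so it is contained in the ideal of $u$.
Hence $E\cdot\Gamma\ge(\deg u)\,h\cdot\Gamma\ge h\cdot\Gamma$.\owari

\section{Proof of main results}

\noindent\textbf{Proof of Theorem \ref{main1}}.
If $g_k=\sum_{m\ne k}c_mg_m$ with homogeneous $c_m$, we may replace $\theta_k$ by
$\theta_k-\sum_{m\ne k}c_m\theta_m$. So we may assume that the non-zero $g_k$ generate $J$
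minimally. Then $\bt$ consists of the degrees of those $\theta_k$ which lie in $D(\A)$.

Let $F_\bullet$ be the minimal free resolution of $BJ$ over $R$, so that $F_0=R[-\bn]$. By
(\ref{res}), the minimal free resolution of $D(\A^H)$ has the terms
$R[-\bt]\oplus F_1,F_2,F_3,\ldots$. Hence $\bt\subset\be_0$,
$F_1=R[-(\be_0\setminus\bt)]$, and $F_{p+1}=R[-\be_p]$ for $p\ge1$.

The element $\alpha$ is a non-zero divisor on $BJ\otimes_RS$, with quotient $BJ$. So the
mapping cone of $\alpha$ on $F_\bullet\otimes_RS$ resolves $BJ$ over $S$. It is minimal, and
its $p$-th term is $(F_p\oplus F_{p-1}[-1])\otimes_RS$. By (\ref{ker}), $D(\A)$ is the direct
sum of $S[-\bt]$ and the first syzygy module in this resolution. This gives the terms $P_p$.

Now $\A$ is free if and only if $F_1=0$, that is, $|\bn|=1$. If $|\bn|=2$, then the two
generators of $J$ are coprime by Lemma \ref{height}. So for $\bn=(p,q)$ we have
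$F_1=R[-(p+q-\beta)]$ and $F_2=0$, and $\A$ is SPOG with
\begin{equation}\label{two}
\POexp(\A)=\bt\sqcup(p+1,q+1)\quad\mbox{and level }p+q-\beta.
\end{equation}
Conversely, $P_0$ has rank at least $\ell-1+|\bn|$. If $\A$ is SPOG, this rank is $\ell+1$
and $\A$ is not free, so $|\bn|=2$.\owari

\noindent\textbf{Proof of Theorem \ref{main2}}.
(1) By Theorem \ref{main1}, $\bt\subset\exp(\A')\cap\exp(\A^H)$. Let $\bc$ be the complement
of $\bt$ in this intersection. Then $\bn=\bd\sqcup\bc$, the syzygies of $BJ$ have a basis of
degrees $\be\sqcup\bc$, and Theorem \ref{main1} gives the resolution. Clearly
$|\bd|=|\be|+1$. By Theorem \ref{TF}, the two sums differ by $\beta\ge0$.

Let $m\in\be\sqcup\bc$. By minimality, the basic syzygies of degree at most $m$ involve only
generators of degree less than $m$. They are independent, and the syzygies of $r\ge1$
non-zero polynomials have rank $r-1$. Hence
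\begin{equation}\label{rank}
|\{b\in\be\sqcup\bc\mid b\le m\}|\le|\{a\in\bd\sqcup\bc\mid a<m\}|-1.
\end{equation}
Cancelling the entries of $\bc$ smaller than $m$, we see that (\ref{rank}) is equivalent to
(\ref{adm}).

(2) Write $\bd\sqcup\bc=(n_1\le\cdots\le n_s)$ and $\be\sqcup\bc=(b_1\le\cdots\le b_{s-1})$.
By (\ref{rank}), $b_k>n_{k+1}$ for all $k$. Take two vertices $u,v$ and disjoint sets of
further vertices $C,X_k,Y_k$ $(1\le k<s)$ with
$$
|C|=\sum_kn_k-\sum_kb_k,\qquad |X_k|=b_k-n_{k+1},\qquad |Y_k|=b_k-n_k.
$$
Form the graph in which $\{u\}\cup C\cup\bigcup_kX_k$ and $\{v\}\cup C\cup\bigcup_kY_k$ are
cliques, and $X_k$ is completely joined to $Y_l$ for $l\le k$. There are no other edges. List
the vertices starting with $u,v,X_1,\ldots,X_{s-1}$. Then the later neighbors of each vertex
form a clique. So the graph is chordal, and its arrangement $\A'$ is free.

Let $H=\{x_u=x_v\}$. The forms $y_a:=x_u-x_a$, for $a\ne u,v$, are independent in $R$, and
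$B=\prod_{a\in C}y_a$ up to sign. Put
$$
U_k:=\prod_{a\in X_k}y_a,\qquad V_k:=\prod_{a\in Y_k}y_a,\qquad
G_k:=V_1\cdots V_{k-1}U_k\cdots U_{s-1}\quad(1\le k\le s).
$$
We show that $J=(G_1,\ldots,G_s)$. Let $L_k:=\{u\}\cup\bigcup_{l<k}X_l$ and
$T_k:=C\cup\bigcup_{l\ge k}X_l\cup\bigcup_{l<k}Y_l$. Every edge leaving $L_k$ ends in $T_k$.
Hence
$$
\sum_{a\in L_k}\ \prod_{b\in T_k}(x_a-x_b)\,\partial_{x_a}\in D(\A').
$$
This derivation sends $x_u-x_v$ to $\pm BG_k$, so $G_k\in J$.

Conversely, let $a\in X_k$ and $b\in Y_l$ with $l\le k$. Then $u,a,b,v$ is a path, so
$\theta(x_u-x_v)\in(x_u-x_a,x_a-x_b,x_b-x_v)$ for all $\theta\in D(\A')$. Thus $BJ$ lies in
the prime $(y_a,y_b)$, and so does $J$. Take a monomial in the intersection of all these
primes, and let $k$ be the least index such that $U_k\cdots U_{s-1}$ divides it. If $k>1$,
then it misses some $y_a$ with $a\in X_{k-1}$, so it is divisible by $V_1\cdots V_{k-1}$. In
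either case it is divisible by $G_k$. This proves the equality.

The relations $V_kG_k=U_kG_{k+1}$ form a bidiagonal matrix whose maximal minors are the
$\pm G_k$. Its non-zero entries have positive degree. By the Hilbert--Burch theorem it gives
the minimal free resolution of $J$. We have $\deg BG_k=n_k$, and the $k$-th relation of $BJ$
has degree $n_k+|Y_k|=b_k$. So $\bn=\bd\sqcup\bc$ and $\exp(\A')=\bt\sqcup\bd\sqcup\bc$. By
(\ref{res}), $\A^H$ is free with exponents $\bt\sqcup\be\sqcup\bc$.\owari

\noindent\textbf{Proof of Theorem \ref{main3}}.
All the conditions are unchanged by field extension, so let $\K$ be algebraically closed.
Note that $a_i=d-d_j\ge1$, $a_j=d-d_i$ and $d-\beta=a_i+a_j$. By Theorem \ref{main1} and
(\ref{two}), condition (S) holds if and only if $\bn=(d_i,d_j)$. Equivalently, $J$ is
generated by two coprime forms of degrees $a_i$ and $a_j$.

In that case (\ref{res}) gives (F). Both forms lie in $(g_2,\ldots,g_j)$, because all other
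$g_k$ have larger degree or vanish. So $\gcd(g_2,\ldots,g_j)=1$. Also (F) implies (C) by
Theorem \ref{TF}. If $\ell=3$, then $J=(g_2,g_3)$ with $a_2,a_3\ge1$, and (S) always holds by
Lemma \ref{height}. So from now on assume that $\ell\ge4$ and that (C) holds.

First we determine $\Lambda$. Put $q(y):=(y-a_i)(y-a_j)$ and write $p=qr$. Let $\Lambda_0$ be
the linear form with $\Lambda_0(1)=1$ and $\Lambda_0(y)=0$ which vanishes on the multiples of
$q$. From
$$
\frac{p(t)-p(y)}{t-y}=r(t)(t+y-a_i-a_j)+q(y)\frac{r(t)-r(y)}{t-y}
$$
we see that $\Lambda_0$ sends the left hand side to $r(t)(t-a_i-a_j)$. By (C) and Proposition
\ref{chi}, so does $\Lambda$. The coefficients of the powers of $t$ on the left hand side are
monic polynomials in $y$ of degrees $0,1,\ldots,n$. Hence $\Lambda=\Lambda_0$. In particular,
(\ref{delta}) gives $\delta=a_ia_j$.

Next, $J$ contains a form $f\ne0$ of degree $a_i$. Otherwise $g_k=0$ whenever $d_k=d_i$. By
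Proposition \ref{chi}, $d_i$ would then be a root of $\chi_0(\A^H;t)$ of multiplicity at least
$|\{k\ge2\mid d_k=d_i\}|$. This contradicts (C), since $d\ne d_i$.

(1) Assume that $\gcd(g_2,\ldots,g_j)=1$. Then no irreducible factor of $f$ divides every
form of degree $a_j$ in $J$. As $\K$ is infinite, there is a form $f'\in J$ of degree $a_j$
coprime to $f$. The complete intersection $(f,f')\subset J$ has degree $a_ia_j=\delta$. So it
agrees with $J$ at every prime of height two. All its associated primes have height two, and
therefore $J=(f,f')$. This is (S).

(2) By (1) it suffices to show that (\ref{star}) fails if $g_2,\ldots,g_j$ have a common
factor. With $P$ as in Proposition \ref{gcd}, a telescoping sum gives
$$
P(y)\equiv P(a_j)+(a_j-y)\Delta\pmod q,\qquad
\Delta:=\sum_{k>j}\ \prod_{j<m<k}(a_m-a_i)\prod_{m>k}(a_m-a_j).
$$
Since $\Lambda=\Lambda_0$, we get $\Lambda(P)=P(a_j)+a_j\Delta$ and
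$\Lambda(yP)=a_ia_j\Delta$. So Proposition \ref{gcd} says that
$a_j(a_i-1)\Delta\ge P(a_j)$. After division by $P(a_j)>0$, this is the negation of
(\ref{star}).\owari

\noindent\textbf{Proof of Theorem \ref{main4}}.
Let $z_0$ be one of the coordinates. For a finite set $I$ of integers and a linear form $v$,
put $f_I(v):=\prod_{c\in I}(v-cz_0)$. Let $[m]:=\{1,\ldots,m\}$.

In all the examples below, $\{z_0=0\}\in\A'$, and $D(\A')$ has a basis whose members other
than $\theta_E$ kill $z_0$. Suppose we add a new coordinate $v$ and the hyperplanes
$f_{[m]}(v)=0$. By Saito's criterion the basis extends by $f_{[m]}(v)\partial_v$. The number
$\beta$ and the generators of $J$ do not change, and $\chi(\A^H;t)$ is multiplied by $t-m$.
So it suffices to treat the exponents $(1,d_i,d_j)$ in (1), and $(1,d_i,d_j,d_k)$ in (2) and
(3).

(1) Take $Q(\A')=z_0f_{[d_i]}(x)f_{[d_j]}(y)$ and $H=\{x+y=(\beta+1)z_0\}$. As $\beta<d_i$,
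exactly $\beta$ pairs of hyperplanes have the same trace on $H$. So $J$ is generated by two
forms of degrees $a_i,a_j\ge1$, and (S) holds.

For (2) and (3), take an integer $1\le e<a_i$, to be fixed later. Put $m:=a_i-e$ and
$I:=\{m+1,\ldots,d_i\}$, so that $|I|=\beta+e$. Let $M$ be a set of $d_k$ integers with
$|M\cap I|=\beta$. Define
$$
Q(\A')=z_0f_{[m]}(x)f_{[d_j]}(y)f_I(x+y)f_M(z),\qquad H=\{z=x+y\}.
$$
Write $f:=f_{[m]}(x)$. The forms $f$ and $f_I(x+y)$ generate the radical ideal of the points
$(a,c-a)$, with $a\in[m]$ and $c\in I$, in the chart $z_0=1$. Since $1\le c-a\le d_j$, we can
write $f_{[d_j]}(y)=f_I(x+y)g-\psi f$ with forms $g,\psi\in\K[z_0,x,y]$. By Saito's criterion,
$$
\theta_E,\qquad ff_I(x+y)\partial_x,\qquad \psi f\partial_x+f_{[d_j]}(y)\partial_y,\qquad
f_M(z)\partial_z
$$
is a basis for $D(\A')$, of degrees $1,d_i,d_j,d_k$. We have $B=f_{M\cap I}(x+y)$, and so
$$
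J=(uf,ug,F),\qquad u:=f_{I\setminus M}(x+y),\quad F:=f_{M\setminus I}(x+y).
$$
Here $u,f,g,F$ have degrees $e,\ a_i-e,\ a_j-e,\ a_k$. Restricting $g$ to the lines $x=az_0$
shows that $(f,g)$ is the radical ideal of
$$
\Sigma:=\{(a,b)\in[m]\times[d_j]\mid a+b\notin I\},\qquad|\Sigma|=(a_i-e)(a_j-e).
$$
The forms $f,g$ are coprime and non-constant, $u\nmid F$, and $a_k>a_j\ge a_i$. So the three
generators of $J$ are minimal, and $\A$ is not SPOG by Theorem \ref{main1}. Note that $a+b$
takes $a_i+a_j-2e-1$ values on $\Sigma$.

(2) Here $a_j<a_k<a_i+a_j$, so we may take $e:=a_i+a_j-a_k$. Then $a+b$ takes fewer than
$a_k$ values on $\Sigma$, and we choose $M$ to contain all of them. Thus $F=vf+v'g$ for some
forms $v,v'$. By the Hilbert--Burch theorem, $(g,-f,0)$ and $(v,v',-u)$ form a basis for the
syzygies of $J$. Their degrees are $a_k$ and $a_i+a_j$. By (\ref{res}), $\A^H$ is free with
exponents $(1,d_k,d)$.

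(3) The assumption reads $a_j<a_k\le a_ia_j$, so $a_i\ge2$. By (2) we may assume that
$a_k\ge a_i+a_j$. Take $e:=1$. The fibers of $a+b$ on $\Sigma$ have at most $m$ elements. Each
of the sizes $1,\ldots,m$ occurs, namely over $2,\ldots,m$ and $d_j+1$. So every integer
between $0$ and $|\Sigma|$ is the size of a union of fibers. As
$0\le a_ia_j-a_k\le|\Sigma|$ and there are fewer than $a_k$ fibers, we can choose $M$ so that
$F$ vanishes at exactly $a_ia_j-a_k$ points of $\Sigma$.

The scheme defined by $J$ consists of these reduced points and the point $z_0=x+y=0$. At that
point $f$ is a unit and $J=(u,F)$ has colength $a_k$. So $\delta=a_ia_j$. Now Proposition
\ref{chi} and (\ref{delta}) give
\begin{align*}
\chi_0(\A^H;t+\beta)&=t^2-(a_i+a_j+a_k)t+(a_ia_j+a_ia_k+a_ja_k)-\delta\\
&=(t-a_k)(t-a_i-a_j),
\end{align*}
which is (C).\owari

We finish with three examples from \cite{A3} to which Theorem \ref{abe} does not apply. In
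them $\K=\mathbb R$.

\begin{example}
In Example 4.7 of \cite{A3} there is a pair with $\exp(\A')=(1,5,7,9)$ and
$\exp(\A^H)=(1,10,11)$. The only common exponent is $1$, and $w(1)<0$. So Theorem \ref{main2}
gives, from the exponents alone, the minimal free resolution
$$
0\to S[-11]\oplus S[-12]\to S[-1]\oplus S[-6]\oplus S[-8]\oplus S[-10]^2\oplus S[-11]
\to D(\A)\to0.
$$
\end{example}

\begin{example}
Let $Q(\A')=\prod_{k=1}^4x_k\prod_{k<l}(x_k-x_l)$ and $H=\{x_1+x_2+x_3=0\}$. In Example 4.4
of \cite{A3}, $\A$ was found to be SPOG by computer. Use the basis
$\theta_k=\sum_mx_m^k\partial_{x_m}$. Modulo $\alpha$ we have
$$
\theta_2(\alpha)=x_1^2+x_2^2+x_3^2,\qquad\theta_3(\alpha)=3x_1x_2x_3,\qquad
\theta_4(\alpha)=\theta_2(\alpha)^2/2.
$$
The first two are coprime, so $\beta=0$ and $\bn=(2,3)$. By (\ref{two}), $\A$ is SPOG with
$\POexp(\A)=(1,3,4,4)$ and level $5$.
\end{example}

\begin{example}
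In Example 4.6 of \cite{A3}, $\exp(\A')=(1,3,3,4)$ and $\exp(\A^H)=(1,4,5)$. Theorem
\ref{main2} leaves two possibilities, $\bc=\emptyset$ and $\bc=(4)$. The resolution computed
there is the one with $\bc=(4)$. By Theorem \ref{main4}, the other one also occurs with the
same exponents.
\end{example}

Theorem \ref{main4} shows that the exponents do not always determine $\bc$. We do not know
whether the whole lattice does.

\begin{problem}
Assume that $\A'$ and $\A^H$ are free. Is $\bc$ determined by $L(\A)$ with the element $H$
marked?
\end{problem}

\end{document}
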